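\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{nota}[defin]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\mathbin{\bar\otimes}}
\newcommand{\io}{\iota}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bs}{\backslash}
\begin{document}
\title{Haar weights on Hopf C$^*$-algebras with a trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove the existence of Haar weights from axioms that involve only a C$^*$-algebra and its comultiplication. Let $A$ be a C$^*$-algebra with a non-zero centre and a faithful tracial state, and let $\phi$ be a proper comultiplication on $A$. If $\phi$ satisfies a symmetric form of the cancellation law, and if translation by a state never annihilates a non-zero positive element, then $(A,\phi)$ is a locally compact quantum group with tracial Haar weights. The converse also holds. No counit, antipode, multiplicative unitary or quasi-invariant measure is assumed.

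\smallskip
\noindent For a second countable locally compact group the axioms are immediate, so that Haar's theorem is a special case. The proof replaces the classical covering argument by an estimate on the relative entropy of a random walk that is forced to stay in a compact set. The problem for C$^*$-algebras without a centre or without a trace is not solved here.
\end{abstract}

\section*{Introduction}

Let $G$ be a locally compact group. Haar \cite{Haar} constructed the invariant measure on $G$ from the topology and the product alone, by counting how many translates of a small neighbourhood are needed to cover a compact set. The same data can be given as the C$^*$-algebra $A=C_0(G)$ with the comultiplication $\phi(f)(p,q)=f(pq)$. One would like to have a theorem of this kind when $A$ is not abelian.

The definitions of a locally compact quantum group in \cite{KV} and \cite{MNW} take the Haar weights as part of the axioms. Vaes and Van Daele introduced Hopf C$^*$-algebras in \cite{VV} in order to construct a counit and an antipode without them. In section~2 of that paper they describe the real goal: conditions on $(A,\phi)$ that are easily checked, in particular for locally compact groups, and that imply the existence of the Haar weights. They also point out that the classical proofs do not seem to carry over. See \cite{VD4} for a more recent discussion.

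Existence theorems are known for compact quantum groups \cite{Wor,VD1} and for discrete ones \cite{ER,VD2}. The first depends on the identity of $A$ and the second on a minimal projection that supports the counit. Neither applies to the group $\R$. Other methods start from a multiplicative unitary, see \cite{BS} and \cite{VD3}. For a group, this means that a quasi-invariant measure is already given. Such results correspond to Mackey's theorem \cite{Mac}, which produces an invariant measure from a quasi-invariant one.

In this paper we prove an existence theorem for non-abelian C$^*$-algebras that contains Haar's theorem itself. We are not aware of an earlier result of this kind. There are two conditions on $\phi$. The first, \emph{symmetric cancellation}, strengthens the usual density conditions in a way that corresponds to $S^2=\io$ for a Hopf algebra. The second, \emph{faithful translations}, says that $(\om\ot\io)\phi$ and $(\io\ot\om)\phi$ are faithful maps for every state $\om$. Theorem~\ref{main} states that, if $A$ has a non-zero centre and a faithful tracial state, these two conditions hold if and only if $(A,\phi)$ is a reduced locally compact quantum group with tracial Haar weights.

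Let us explain the proof in the case of a group. Fix a compact set $K$ with non-empty interior and a compactly supported probability measure $\mu$. Choose random elements $g_0,g_1,\ldots,g_{2n}$ one after the other. For odd $s$, the element $g_s$ has law $\mu$ and is independent of the earlier ones. For even $s$ it is chosen so as to bring the product $g_0\cdots g_s$ back into $K$. This costs a bounded amount of relative entropy per step. The total entropy can also be counted from right to left. It follows that, for a typical odd $s$, the mutual information between $g_s$ and $y=g_{s+1}\cdots g_{2n}$ is bounded.

Now look at $z=g_sy$. It is the quotient of $g_0\cdots g_{2n}$ by $g_0\cdots g_{s-1}$, and both lie in $K$. So a continuous function of $z$ is, up to a small error, a fixed finite sum of products of functions of these two elements. A martingale argument then shows that $g_s$ and $z$ are almost independent for most $s$. In the limit we find a measure $\la$, the law of $z$, such that almost all translates $g^{-1}\la$ are absolutely continuous with respect to one measure. The entropy bound allows us to do this for all $\mu$ at once. From there we arrive at the Haar measure by solving a cocycle equation. Small neighbourhoods are never used, and the inverse appears only through the cancellation law.

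Some of these ideas have well-known sources. If $A$ has an identity, the martingale argument is a form of the averaging argument of \cite{Wor} and \cite{VD1}. Distributing the entropy of a random walk over its increments is familiar from Kaimanovich and Vershik \cite{KaV}. The states that we build are quantum Markov chains in the spirit of \cite{AF}, and the last step is a non-commutative version of Mackey's argument.

We should be clear about the scope of the result. The quantum groups that we obtain are exactly those with tracial Haar weights whose von Neumann algebra has a faithful normal tracial state. So the problem of \cite{VV} is solved for this class only. In particular, the theorems on compact and discrete quantum groups are contained in ours only in the tracial case, and the quantum $E(2)$ group is not covered.

\emph{The contents are as follows.} Section~1 collects what we need on traces and entropy. In section~2 we give the axioms and state the theorem. Section~3 contains the random walk and the entropy estimate. In section~4 we construct the Haar weights. Section~5 treats the converse and some special cases.

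We mostly use the notations of \cite{VV}. So $\odot$ is the algebraic and $\ot$ the minimal tensor product, while $\vot$ is the von Neumann algebra tensor product. The identity map is $\io$. A comultiplication is a non-degenerate $^*$-homomorphism $\phi:A\to M(A\ot A)$ with $(\phi\ot\io)\phi=(\io\ot\phi)\phi$, and this last map is written $\phi^{(2)}$. Functionals and non-degenerate $^*$-homomorphisms are extended to multiplier algebras and biduals without change of notation. Inner products are linear in the first variable.

\section{Traces and relative entropy}

Let $A$ be a C$^*$-algebra with a comultiplication $\phi$, and let $\cT$ be the set of tracial states on $A$. For $\mu\in\cT$ we denote by $\pi_\mu$ the GNS-representation and we put $M_\mu=\pi_\mu(A)''$. The symbol $\pi_\mu$ will often be omitted. We write $\mu_1\ll\mu$ if $\mu_1\in\cT$ is normal on $M_\mu$. Then $\mu_1=\mu(k\,\cdot\,)$ for a positive operator $k$ affiliated with the centre of $M_\mu$.

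The convolution $\mu*\om=(\mu\ot\om)\phi$ of two tracial states is again tracial, and $\phi$ extends to a normal trace preserving embedding of $M_{\mu*\om}$ in $M_\mu\vot M_\om$. If $\mu_1\ll\mu$ and $\om_1\ll\om$, then $\mu_1*\om_1\ll\mu*\om$.

We will use unbounded operators affiliated with finite von Neumann algebras. They form a $^*$-algebra, and normal $^*$-homomorphisms extend to them. Slice maps such as $\io\ot\om$ are extended to positive affiliated operators by monotone convergence.

We denote by $H(\Phi\,|\,\Psi)\in[0,\infty]$ Araki's relative entropy of two states on a C$^*$-algebra \cite{Ar}. The following facts can be found in chapter~5 of \cite{OP}.

\begin{prop}\label{entropy}
\begin{enumerate}
\item $H$ is jointly convex and jointly weak$^*$ lower semicontinuous on pairs of states. It satisfies $H(\Phi\ot\rho\,|\,\Psi\ot\rho)=H(\Phi\,|\,\Psi)$.
\item $H$ does not increase when both states are composed with a non-degenerate $^*$-homomorphism. For normal states on a von Neumann algebra it can be computed on any $\sigma$-weakly dense C$^*$-subalgebra.
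\item If $\Psi$ is tracial and $H(\Phi\,|\,\Psi)<\infty$, then $\Phi=\Psi(Q\,\cdot\,)$ for a positive $Q\in L^1(M_\Psi,\Psi)$. For every state of this form $H(\Phi\,|\,\Psi)=\Psi(Q\log Q)$.
\item If $\Phi$ and $\Psi$ have bounded densities $D$ and $D'$ with respect to a normal tracial state $\tr$, and the support of $D'$ dominates that of $D$, then $H(\Phi\,|\,\Psi)=\tr(D\log D)-\tr(D\log D')$.
\end{enumerate}
\end{prop}

\section{The axioms}

We call $\phi$ \emph{proper}, as in \cite{MNW}, if $\phi(A)(1\ot A)$ and $\phi(A)(A\ot 1)$ lie in $A\ot A$. Then the slices of $\phi(a)$ by elements of $A^*$ belong to $A$. Besides the maps $T_1$ and $T_2$ of \cite{VV} we consider two others, with the factors in the opposite order:
\begin{align*}
T_1(p\ot q)&=\phi(p)(1\ot q), & T_1'(p\ot q)&=(1\ot q)\phi(p),\\
T_2(p\ot q)&=(p\ot 1)\phi(q), & T_2'(p\ot q)&=\phi(q)(p\ot 1).
\end{align*}
Weak convergence in $M(A\ot A)$ will mean convergence on all elements of $(A\ot A)^*$.

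\begin{defin}\label{symm}
A proper comultiplication has \emph{symmetric cancellation} if for every $a\in A$ there are nets $(X_i)$ and $(X'_j)$ in $A\odot A$ such that, weakly,
$$T_1(X_i)\to a\ot 1,\quad T_1'(X_i)\to a\ot 1,\qquad T_2(X'_j)\to 1\ot a,\quad T_2'(X'_j)\to 1\ot a .$$
\end{defin}

The nets need not be bounded. The elements $a$ for which they exist form a closed subspace, so it is enough to check the condition on a total set.

To see what this means, take a Hopf algebra and put $X=\sum a_{(1)}\ot S(a_{(2)})$. Then $T_1(X)=a\ot 1$, while $T_1'(X)=\sum a_{(1)}\ot S(a_{(3)})a_{(2)}$. The latter is $a\ot 1$ for all $a$ precisely when $S^2=\io$.

\begin{defin}
We say that $\phi$ has \emph{faithful translations} if for every state $\om$ on $A$ and every non-zero $a\in A^+$ both $(\om\ot\io)\phi(a)$ and $(\io\ot\om)\phi(a)$ are non-zero.
\end{defin}

It follows that the convolution of two states is faithful as soon as one of them is.

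Recall from \cite[Definition 4.1]{KV} that $(A,\phi)$ is a \emph{reduced locally compact quantum group} if the left slices and the right slices of $\phi(A)$ each span a dense subspace of $A$, and if there are a faithful left invariant weight $\vphi$ and a right invariant weight $\psi$, both non-zero, densely defined, lower semicontinuous and approximately KMS. Left invariance means that $\vphi((\om\ot\io)\phi(a))=\om(1)\vphi(a)$ for $\om\in A^*_+$ and $a\in A^+$ with $\vphi(a)<\infty$. The KMS condition is automatic for traces.

\begin{theorem}\label{main}
Let $A$ be a C$^*$-algebra with a non-zero centre and a faithful tracial state, and let $\phi$ be a proper comultiplication on $A$. The following are equivalent.
\begin{enumerate}
\item $\phi$ has symmetric cancellation and faithful translations.
\item $(A,\phi)$ is a reduced locally compact quantum group and its Haar weights are traces.
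\end{enumerate}
\end{theorem}

In that case the scaling group is trivial and we have a Kac algebra \cite{ES}. By section~5.3 of \cite{VV}, the pair $(A,\phi)$ is then also a Hopf C$^*$-algebra.

The implication from 2 to 1 is proved in section~5. \emph{From here until the end of section~4 we assume the hypotheses of the theorem together with condition 1, and we fix a faithful $\nu\in\cT$.} These assumptions also hold for the opposite comultiplication. So every statement has a mirror image in which left and right are exchanged.

\begin{lemma}\label{dense}
The maps $T_1,T_1',T_2,T_2'$ have dense range in $A\ot A$.
\end{lemma}
\begin{proof}
If $\Omega\in(A\ot A)^*$ vanishes on the range of $T_2$, then so does $\Omega((b\ot 1)\,\cdot\,)$ for any $b\in A$. By definition~\ref{symm} we get $\Omega(b\ot a)=0$ for all $a$. The case of $T_1$ is similar, and the other two follow by taking adjoints.
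\end{proof}

The symmetry in definition~\ref{symm} is needed only for the next lemma.

\begin{lemma}\label{partial}
Let $\pi_1,\pi_2$ be non-degenerate representations of $A$ in von Neumann algebras $N_1,N_2$, and let $D\in N_1\vot N_2$ commute with $(\pi_1\ot\pi_2)\phi(A)$. If $\tr$ is a normal tracial state on $N_1$, then $(\tr\ot\io)(D)$ commutes with $\pi_2(A)$. Similarly with the two legs exchanged.
\end{lemma}
\begin{proof}
For $p,q\in A$ we have
$$(\tr\ot\io)\bigl(D\phi(q)(p\ot 1)\bigr)=(\tr\ot\io)\bigl((p\ot 1)D\phi(q)\bigr)=(\tr\ot\io)\bigl((p\ot 1)\phi(q)D\bigr).$$
So $(\tr\ot\io)(DT_2'(X))=(\tr\ot\io)(T_2(X)D)$ for all $X\in A\odot A$. Now let $T_2(X)$ and $T_2'(X)$ both tend to $1\ot a$.
\end{proof}

By truncation the lemma also holds for positive integrable $D$, when both algebras carry a faithful normal tracial state.

Write the centre of $A$ as $C_0(Y)$. Choose a non-zero $c\in C_0(Y)$ with $0\le c\le 1$ and with compact support $K$, and put
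$$\theta=(\io\ot\nu)\phi(c).$$
Then $\theta\in A$ and $0\le\theta\le 1$. By lemma~\ref{partial}, $\theta$ is central. For every state $\om$ we have $\om(\theta)=(\om*\nu)(c)>0$, so $\theta$ is strictly positive. Hence $C_0(Y)$ contains an approximate identity of $A$, the space $Y$ is $\sigma$-compact, and $\theta$ vanishes nowhere on $Y$.

A Borel set $L\subseteq Y$ gives a central projection $1_L\in A^{**}$. We say that a state $\om$ is \emph{supported in $L$} if $\om(1_L)=1$. The tracial states supported in a given compact set form a weak$^*$ compact convex set.

\begin{lemma}\label{supports}
For every compact $L\subseteq Y$ there is a compact $L'\subseteq Y$ such that
$$1_L\ot 1_L\le\phi(1_{L'}),\qquad (1_L\ot 1)\phi(1_L)\le 1\ot 1_{L'},\qquad (1\ot 1_L)\phi(1_L)\le 1_{L'}\ot 1 .$$
\end{lemma}
\begin{proof}
Take $z\in C_0(Y)$ equal to $1$ on $L$. The elements $z\ot z$, $(z\ot 1)\phi(z)$ and $(1\ot z)\phi(z)$ belong to $A\ot A$. So there is $u\in C_0(Y)$ with $0\le u\le 1$ such that their products with $\phi(1-u)$, $1\ot(1-u)$ and $(1-u)\ot 1$ respectively have norm less than $\frac12$. All these operators commute, and we can take $L'=\{u\ge\frac12\}$.
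\end{proof}

\section{The quotient of two traces}

Let $g$ and $z$ be independent random elements of a group, with laws $\mu$ and $\la$. The law of the pair $(g,g^{-1}z)$ can be described without mentioning the inverse. This leads to the following definition.

\begin{defin}\label{quot}
Let $\mu,\la\in\cT$. A \emph{left quotient} of $\la$ by $\mu$ is a state $\Phi$ on $A\ot A$ such that
\begin{equation}\label{eqquot}
\Phi\bigl((b\ot 1)\phi(a)\bigr)=\mu(b)\la(a)\qquad\text{and}\qquad \Phi(\phi(a)X)=\Phi(X\phi(a))
\end{equation}
for all $a,b\in A$ and $X\in A\ot A$. We put
$$I(\mu,\la)=\inf_{\om\in\cT}H(\Phi\,|\,\mu\ot\om),$$
and $I(\mu,\la)=\infty$ if there is no left quotient. We say that $\la$ is \emph{left divisible} by $\mu$ if $\Phi$ exists and is normal on $M_\mu\vot M_\om$ for some $\om\in\cT$.
\end{defin}

By lemma~\ref{dense} there is at most one left quotient. Its first marginal is $\mu$, and $\Phi\circ\phi=\la$. If $I(\mu,\la)<\infty$, then $\la$ is left divisible by $\mu$.

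Suppose that $\Phi=(\mu\ot\om)(Q\,\cdot\,)$. Then (\ref{eqquot}) says that $Q$ commutes with $\phi(A)$ and that
\begin{equation}\label{eqQ}
(\io\ot\om)(Q\phi(a))=\la(a)1\qquad(a\in A).
\end{equation}
By lemma~\ref{partial} the operator $k=(\mu\ot\io)(Q)$ is central. So the second marginal of $\Phi$ is the tracial state $\om(k\,\cdot\,)$, which we denote by $\mu\bs\la$. We may replace $\om$ by $\mu\bs\la$. This divides $Q$ by $1\ot k$ and lowers the entropy by $\om(k\log k)\ge 0$. So the infimum in the definition is attained at $\om=\mu\bs\la$.

Next we introduce a function that measures the cost of returning to $K$.

\begin{nota}
Choose compact sets $K\subseteq L_1\subseteq L_2\subseteq\cdots$ whose interiors cover $Y$, and put $L_0=\emptyset$. Define $V:Y\to[0,\infty)$ by letting $V$ equal $\max_{L_j'}(-\log\theta)$ on $L_j\setminus L_{j-1}$. Here $L_j'$ is given by lemma~\ref{supports}. Let $\cT_0$ be the set of tracial states supported in the compact set $K'$ that this lemma associates with $K$.
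\end{nota}

The function $V$ is Borel and bounded on compact sets, and
\begin{equation}\label{eqV}
-(1_K\ot 1)\log\phi(\theta)\le 1_K\ot V .
\end{equation}

The following proposition is the main step of the paper.

\begin{prop}\label{walk}
For every compactly supported $\mu\in\cT$ there is $\la\in\cT_0$ with $I(\mu,\la)\le\mu(V)$.
\end{prop}
\begin{proof}
Fix $n\ge 1$. Consider the tensor product of $2n+1$ von Neumann algebras, numbered $0,\ldots,2n$, with $M_\nu$ at the even places and $M_\mu$ at the odd ones. Let $\tr$ be the product trace. Denote by $N_s$ the tensor product of the places $0,\ldots,s$ and by $R_s$ that of the places $s,\ldots,2n$. Iterating $\phi$ gives representations $\ell_s:A\to N_s$ and $r_s:A\to R_s$, and
$$\ell_{2n}=(\ell_{s-1}\ot r_s)\phi\qquad(1\le s\le 2n).$$
If $z$ is central, then $\ell_s(z)$ commutes with $\ell_t(A)$ for all $t\ge s$.

\emph{The state.} Put $D_0=\nu(c)^{-1}\ell_0(c)$ and, for odd $s$,
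$$D_{s+1}=D_{s-1}\,\ell_s(\theta)^{-1}\,\ell_{s+1}(c).$$
All factors are positive and commute. The support of $D_{s-1}$ lies under $\ell_{s-1}(1_K)$ and $\mu$ is compactly supported. So by lemma~\ref{supports}, $\ell_s(\theta)^{-1}$ is bounded on this support, and every $D_{s+1}$ is bounded.

The trace preserving conditional expectation onto $N_s$ sends $\ell_{s+1}(c)$ to $\ell_s(\theta)$. Hence it sends $D_{s+1}$ to $D_{s-1}$. So with $D=D_{2n}$ we get a state $\Psi=\tr(D\,\cdot\,)$, and
\begin{equation}\label{eqfree}
\Psi|_{N_s}=\Psi|_{N_{s-1}}\ot\mu\qquad\text{for odd }s.
\end{equation}
For odd $s$ we define a state on $A\ot A$ by $\Phi_s=\Psi\circ(\pi_\mu\ot r_{s+1})$, where $\pi_\mu$ acts at the place $s$. Its first marginal is $\mu$. Its second marginal is $\om_s=\Psi\circ r_{s+1}$, and $\Phi_s\circ\phi=\Psi\circ r_s$.

The operator $D$ commutes with $\ell_{2n}(A)$. By lemma~\ref{partial} the density of $\Psi|_{R_t}$ commutes with $r_t(A)$ for every $t$. Therefore $\om_s$ and $\Phi_s\circ\phi$ are tracial, and $\Phi_s$ satisfies the second equation in (\ref{eqquot}).

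The support of $D$ lies under both $\ell_{s-1}(1_K)$ and $\ell_{2n}(1_K)$. So lemma~\ref{supports} gives $\Phi_s\circ\phi\in\cT_0$. A second application shows that $\om_s$ is supported in a compact set that depends only on $\mu$.

\emph{The entropy.} Using $c\le 1$, (\ref{eqV}) and (\ref{eqfree}) we find
$$H(\Psi\,|\,\tr)=\Psi(\log D)\le-\log\nu(c)+n\mu(V).$$
Put $h_t=H(\Psi|_{R_t}\,|\,\tr)$ and $h_{2n+1}=0$. These numbers are finite and they decrease with $t$. For odd $s$, proposition~\ref{entropy} gives
$$h_s-h_{s+1}=H\bigl(\Psi|_{R_s}\,\big|\,\mu\ot\Psi|_{R_{s+1}}\bigr)\ge H(\Phi_s\,|\,\mu\ot\om_s).$$
Let $\Phi^n$ and $\om^n$ be the averages of $\Phi_s$ and $\om_s$ over the $n$ odd values of $s$. Summing and using convexity, we get
\begin{equation}\label{eqent}
H(\Phi^n\,|\,\mu\ot\om^n)\le\mu(V)-\tfrac1n\log\nu(c).
\end{equation}

\emph{The martingale.} Let $\xi=D^{1/2}\in L^2(N_{2n},\tr)$, and let $e_t$ be the projection onto the closure of $N_t\xi$. These projections increase with $t$, and $e_t$ commutes with $N_t$.

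Take $a,b\in A$ and an odd $s$. Write $b_s$ for $\pi_\mu(b)$ at the place $s$. Then $e_sb_s^*\xi=b_s^*\xi$, and by (\ref{eqfree}) we have $e_{s-1}b_s^*\xi=\overline{\mu(b)}\,\xi$. It follows that
\begin{equation}\label{eqmart}
\Phi_s\bigl((b\ot 1)\phi(a)\bigr)-\mu(b)\Phi_s(\phi(a))=\langle(e_s-e_{s-1})r_s(a)\xi,\,b_s^*\xi\rangle .
\end{equation}
Choose $z\in C_0(Y)$ with $zc=c$, so that $\ell_{s-1}(z)\xi=\xi$. Given $\eps>0$, lemma~\ref{dense} provides finitely many $p_j,q_j\in A$ with
$$\Bigl\|z\ot a-\sum_j(p_j\ot 1)\phi(q_j)\Bigr\|<\eps .$$
They do not depend on $n$ or $s$. Applying $\ell_{s-1}\ot r_s$ we obtain
$$\Bigl\|r_s(a)\xi-\sum_j\ell_{s-1}(p_j)\,\ell_{2n}(q_j)\xi\Bigr\|<\eps .$$
The projections $e_s-e_{s-1}$ are mutually orthogonal, and $e_s-e_{s-1}$ commutes with $\ell_{s-1}(p_j)$. By the inequalities of Bessel and Cauchy--Schwarz,
$$\frac1n\sum_{s\text{ odd}}\|(e_s-e_{s-1})r_s(a)\xi\|\le\eps+\frac1{\sqrt n}\sum_j\|p_j\|\,\|q_j\| .$$
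Together with (\ref{eqmart}) this shows that
$$\Phi^n\bigl((b\ot 1)\phi(a)\bigr)-\mu(b)\Phi^n(\phi(a))\to 0\qquad(n\to\infty).$$

\emph{The limit.} Let $\Phi$ be a weak$^*$ cluster point of $(\Phi^n)$. Both marginals of $\Phi^n$ are supported in a fixed compact set. So $\Phi$ is a state, and the convergence along a subnet holds on all of $M(A\ot A)$. Then $\la=\Phi\circ\phi$ belongs to $\cT_0$, the second marginal of $\Phi$ is tracial, and $\Phi$ is the left quotient of $\la$ by $\mu$. Finally (\ref{eqent}) and lower semicontinuity give $I(\mu,\la)\le\mu(V)$.
\end{proof}

So far $\la$ depends on $\mu$. For a group and a finitely supported $\mu$ it may well be singular with respect to the Haar measure. We remove this dependence by a minimax argument.

\begin{prop}\label{minimax}
There is $\la_0\in\cT_0$ such that $I(\mu,\la_0)\le\mu(V)$ for every compactly supported $\mu\in\cT$.
\end{prop}
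\begin{proof}
For fixed $\mu$, the function $I(\mu,\cdot\,)$ is convex on $\cT_0$, because the quotient depends affinely on $\la$. It is also lower semicontinuous. Indeed, by lemma~\ref{supports} the marginals of the quotients are supported in a fixed compact set, so that we can pass to weak$^*$ limits in (\ref{eqquot}) and in the entropy. Since $\cT_0$ is compact, it is enough to treat finitely many $\mu_1,\ldots,\mu_r$.

Let $\mu=\sum p_i\mu_i$ be a convex combination with all $p_i>0$. Take $\la$ as in proposition~\ref{walk}, with quotient $(\mu\ot\om)(Q\,\cdot\,)$ and $\om=\mu\bs\la$. By (\ref{eqQ}), the state $(\mu_i\ot\om)(Q\,\cdot\,)$ is the left quotient of $\la$ by $\mu_i$. Hence
\begin{equation}\label{eqmix}
\sum_ip_iI(\mu_i,\la)\le\sum_ip_i(\mu_i\ot\om)(Q\log Q)=I(\mu,\la)\le\sum_ip_i\mu_i(V).
\end{equation}

Let $C$ be the set of $t\in\R^r$ for which some $\la\in\cT_0$ satisfies $I(\mu_i,\la)\le t_i$ for all $i$. It is a non-empty closed convex subset of $[0,\infty)^r$, stable under increasing the coordinates. Suppose that $v=(\mu_i(V))_i$ is not in $C$. Then there are $\delta>0$ and a vector $p$ with non-negative entries such that $p\cdot t\ge p\cdot v+\delta$ for all $t\in C$. As $C$ consists of non-negative vectors, we may increase $p$ a little, at the cost of halving $\delta$, and assume that all $p_i>0$. After normalizing $p$, this contradicts (\ref{eqmix}).
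\end{proof}

\section{The Haar weights}

We first look for a single tracial state whose measure class is preserved by convolution and by division on both sides. We write $\mu\bs\la\ll\om$ to mean that $\la$ is left divisible by $\mu$ and that the trace $\mu\bs\la$ is normal on $M_\om$. This is equivalent with the existence of a positive $Q\in L^1(M_\mu\vot M_\om)$ that commutes with $\phi(A)$ and satisfies (\ref{eqQ}). Let $\cL$ be the set of $\la\in\cT$ that are left divisible by \emph{every} $\mu\in\cT$.

\begin{lemma}\label{rules}
\begin{enumerate}
\item If $\mu\bs\la\ll\om$, $\mu_1\ll\mu$ and $\la_1\ll\la$, then $\mu_1\bs\la_1\ll\om$.
\item If $\mu_i\bs\la_j\ll\om$ for all $i,j$, then $\mu\bs\la\ll\om$ for all countable convex combinations $\mu$ of the $\mu_i$ and $\la$ of the $\la_j$.
\item If $\mu\bs\la\ll\om$ and $\rho\in\cT$, then $\mu\bs(\la*\rho)\ll\om*\rho$ and $I(\mu,\la*\rho)\le I(\mu,\la)$.
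\item If $\la\in\cL$ and $\mu\in\cT$, then $\mu\bs\la\in\cL$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Formula (\ref{eqQ}) extends to $a\in A^{**}$. Write $\la_1=\la(k\,\cdot\,)$ with $k$ central, replace $Q$ by $Q\phi(k)$, and restrict the first leg to the summand $M_{\mu_1}$ of $M_\mu$.

2. Take the corresponding convex combination of the quotients.

3. If $\Phi$ is the quotient of $\la$ by $\mu$, then $(\Phi\ot\rho)(\io\ot\phi)$ is the quotient of $\la*\rho$ by $\mu$. It is normal with respect to $\mu\ot(\om*\rho)$. The inequality follows from proposition~\ref{entropy}.

4. Let $\Phi$ be the quotient of $\la$ by $\mu$, and let $\mu'\in\cT$. Take $\om'$ and $Q$ as in (\ref{eqQ}) for the quotient of $\la$ by $\mu*\mu'$. The operator $(\phi\ot\io)(Q)$ is the density of a normal state $\Psi$ on $M_\mu\vot M_{\mu'}\vot M_{\om'}$. It commutes with $\phi^{(2)}(A)$, and
$$\Psi\bigl((b\ot b'\ot 1)\phi^{(2)}(a)\bigr)=\mu(b)\mu'(b')\la(a).$$
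This says that
$$\Psi\bigl((1\ot b'\ot 1)(\io\ot\phi)(X)\bigr)=\mu'(b')\Phi(X)$$
when $X=(b\ot 1)\phi(a)$. By lemma~\ref{dense} and strict continuity it also holds when $X=1\ot a$. So the restriction of $\Psi$ to the last two legs satisfies the first equation of (\ref{eqquot}) for $\mu'$ and $\mu\bs\la$. Its density commutes with $\phi(A)$ by lemma~\ref{partial}, and this is the second equation.
\end{proof}

Every tracial state is a countable convex combination of compactly supported ones. So $\la_0\in\cL$, by proposition~\ref{minimax} and part 2 of the lemma. In the same way we have right quotients $\rho/\mu$, a set $\cR$, and an element $\rho_0\in\cR$ that satisfies the mirror image of proposition~\ref{minimax}.

\begin{prop}\label{class}
There is a faithful $\tau\in\cT$ such that
$$\tau*\tau\ll\tau,\qquad\tau\bs\tau\ll\tau,\qquad\tau/\tau\ll\tau,\qquad\la_0*\rho_0\ll\tau .$$
\end{prop}
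\begin{proof}
Let $\cS$ be the set of $\sigma\in\cT$ such that $\sigma\ll\la*\rho$ for some $\la\in\cL$ and $\rho\in\cR$. By lemma~\ref{rules} and its mirror image we have $\cL*\cT\subseteq\cL$ and $\cT*\cR\subseteq\cR$. Hence $\cS\subseteq\cL\cap\cR$, and $\cS$ is closed under convolution and under countable convex combinations. If $\sigma\ll\la*\rho$, then $\mu\bs\sigma\ll(\mu\bs\la)*\rho$ and $\mu\bs\la\in\cL$. So $\cS$ is closed under left quotients, and similarly under right quotients.

Let $\tau_1$ be the average of $\la_0*\rho_0$ and $\la_0*\nu*\rho_0$. It belongs to $\cS$, and it is faithful because translations are faithful. Let $\tau_{k+1}\in\cS$ be the average of $\tau_k$, $\tau_k*\tau_k$, $\tau_k\bs\tau_k$ and $\tau_k/\tau_k$. By parts 1 and 2 of lemma~\ref{rules}, the state $\tau=\sum_k2^{-k}\tau_k$ has the required properties.
\end{proof}

Put $M=M_\tau$. Then $A\subseteq M$, and $\phi$ extends to a normal comultiplication $M\to M\vot M$. There are positive operators $Q,Q'\in L^1(M\vot M)$, commuting with $\phi(M)$, such that
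\begin{equation}\label{eqQQ}
(\io\ot\tau)(Q\phi(a))=\tau(a)1\qquad\text{and}\qquad(\tau\ot\io)(Q'\phi(a))=\tau(a)1
\end{equation}
for all $a\in M$.

For a group, with $\tau$ having density $k$ with respect to a left Haar measure, we would find $Q(p,q)=k(pq)/k(q)$. Our task is to recover $k$ from $Q$ and $Q'$.

\begin{lemma}\label{monotone}
Let $b\in M$ be self-adjoint. If one of the operators $\phi(b)-1\ot b$ and $\phi(b)-b\ot 1$ is positive or negative, then $b\in\C 1$.
\end{lemma}
\begin{proof}
We treat $X=\phi(b)-1\ot b$. The state $\Phi'=(\tau\ot\tau)(Q'\,\cdot\,)$ satisfies $\Phi'(\phi(a)(1\ot d))=\tau(a)\tau(d)$ for $a,d\in M$. In particular $\Phi'(X)=0$. As $X$ has a sign, the Cauchy--Schwarz inequality gives $\Phi'(X(1\ot b))=0$. This means that $\tau(b)^2=\tau(b^2)$, and so $b$ is a scalar.
\end{proof}

\begin{lemma}\label{cocycle}
The operators $Q$ and $Q'$ are non-singular, and
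\begin{align}
(\phi\ot\io)(Q)&=Q_{23}\,(\io\ot\phi)(Q),\label{ca}\\
(\io\ot\phi)(Q')&=Q'_{12}\,(\phi\ot\io)(Q'),\label{cb}\\
Q'_{23}\,(\io\ot\phi)(Q)&=Q_{12}\,(\phi\ot\io)(Q').\label{cc}
\end{align}
In each of these products the two factors commute.
\end{lemma}
\begin{proof}
The factors commute because $Q$ and $Q'$ commute with $\phi(M)$. So all six expressions are positive operators, affiliated with $M\vot M\vot M$ and commuting with $\phi^{(2)}(M)$.

Say that such an operator $X$ has property $(i)$ if applying $\tau$ to the $i$-th leg of $X\phi^{(2)}(a)$ gives $\tau(a)1$, for all $a\in M^+$. Then $X$ is integrable, and the trace of $X\phi^{(2)}(a)b$ is known for every $b$ in the other two legs. Two applications of lemma~\ref{dense} show that the products $\phi^{(2)}(a)b$ span a $\sigma$-weakly dense subspace. So at most one $X$ has property $(i)$.

By (\ref{eqQQ}) we have
$$(\io\ot\io\ot\tau)\bigl(Q_{23}(\io\ot\phi)(Z)\bigr)=(\io\ot\tau)(Z)\ot 1$$
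for elementary tensors $Z$. By normality it holds for all $Z\in M\vot M$, and then for all positive affiliated $Z$. Taking $Z=Q\phi(a)$ we see that the right hand side of (\ref{ca}) has property $(3)$. So has the left hand side, as we see by applying $\phi$ to (\ref{eqQQ}). This proves (\ref{ca}), and (\ref{cb}) is its mirror image. In the same way
$$(\io\ot\tau\ot\io)\bigl(Q'_{23}(\io\ot\phi)(Z)\bigr)=(\io\ot\tau)(Z)\ot 1 .$$
With $Z=Q\phi(a)$ this gives property $(2)$ for the left hand side of (\ref{cc}). The right hand side is its mirror image, and (\ref{cc}) follows.

Let $P$ be the support projection of $Q$. Taking supports in (\ref{ca}) gives
$$(\phi\ot\io)(P)=P_{23}(\io\ot\phi)(P)\le P_{23}.$$
By lemma~\ref{monotone}, $(\io\ot\om)(P)$ is a scalar for every $\om\in M_*^+$. So $P=1\ot P_0$. The same equation now says that $1\ot P_0\le\phi(P_0)$. Hence $P_0$ is a scalar, and $P_0=1$. The argument for $Q'$ is symmetric.
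\end{proof}

\begin{prop}\label{invariant}
There is a non-singular positive operator $f$, affiliated with the centre of $M$, such that the trace $\psi=\tau(f\,\cdot\,)$ satisfies $(\psi\ot\io)\phi(a)=\psi(a)1$ for all $a\in M^+$.
\end{prop}
\begin{proof}
Put $u_t=Q^{it}$, $v_t=(Q')^{it}$ and $w_t=v_t^*u_t$. From (\ref{cb}) and (\ref{cc}) we get
$$(\io\ot\phi)(v_t)=(\phi\ot\io)(v_t)\,(v_t)_{12},\qquad(\io\ot\phi)(u_t)=(\phi\ot\io)(v_t)\,(u_t)_{12}\,(v_t^*)_{23}.$$
Therefore
$$(\io\ot\phi)(w_t)=(w_t)_{12}\,(v_t^*)_{23}.$$
So $y_t=(\tau\ot\io)(w_t)$ satisfies $\phi(y_t)=(y_t\ot 1)v_t^*$. As $w_t$ commutes with $\phi(M)$, lemma~\ref{partial} shows that $y_t$ is central. Moreover $\phi(y_ty_t^*)=y_ty_t^*\ot 1$, so that $y_ty_t^*$ is a scalar by lemma~\ref{monotone}. The map $t\mapsto y_t$ is strongly continuous and $y_0=1$. For $t$ near $0$ we can therefore rescale $y_t$ to a central unitary, depending continuously on $t$, with
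$$v_t=(y_t\ot 1)\phi(y_t)^* .$$

For small $s$ and $t$, the unitary $x=y_sy_ty_{s+t}^*$ satisfies $\phi(x)=x\ot 1$, and so it is a scalar. Thus $t\mapsto y_t\ot y_t^*$ is a continuous local one-parameter group. Write the centre of $M$ as $L^\infty(\Omega)$ for a probability space $\Omega$. Then $y_t\ot y_t^*=F^{it}$ for a measurable function $F:\Omega\times\Omega\to(0,\infty)$, and $F_{12}F_{23}=F_{13}$. By Fubini's theorem $F=f\ot f^{-1}$ for some $f$. Then $y_t$ is a scalar multiple of $f^{it}$, and we conclude that
$$Q'=(f\ot 1)\phi(f)^{-1}.$$
For $a\in M^+$, formula (\ref{eqQQ}) and monotone convergence now give
$$(\psi\ot\io)\phi(a)=(\tau\ot\io)\bigl(Q'\phi(fa)\bigr)=\tau(fa)1=\psi(a)1 .\qedhere$$
\end{proof}

It remains to show that $\psi$ is densely defined on $A$. This is not automatic: think of the Lebesgue measure on a dense line in a torus. Here we use the entropy bound once more.

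\begin{prop}\label{finite}
We have $\psi(1_L)<\infty$ for every compact $L\subseteq Y$.
\end{prop}
\begin{proof}
Put $\sigma=\la_0*\rho_0$. Choose a central projection $e_0\in M$ with $\psi(e_0)<\infty$ and $\sigma(e_0)\ge\frac12$. Let $e\le 1_L$ be a central projection in $M$ with $0<\psi(e)<\infty$, and put $\mu=\psi(e)^{-1}\psi(e\,\cdot\,)$. By proposition~\ref{minimax} and lemma~\ref{rules} we have $I(\mu,\sigma)\le\sup_LV$, and $\om=\mu\bs\sigma$ satisfies $\om\ll\tau$.

Let $\Phi$ be the left quotient of $\sigma$ by $\mu$. Then $\Phi(\phi(e_0))=\sigma(e_0)\ge\frac12$. On the other hand, right invariance gives
$$(\mu\ot\om)\phi(e_0)\le\psi(e_0)/\psi(e).$$
Restrict both states to the algebra generated by the projection $\phi(e_0)$. By monotonicity of the entropy,
$$\sup_LV\ge H(\Phi\,|\,\mu\ot\om)\ge\tfrac12\log\frac{\psi(e)}{\psi(e_0)}-\log 2 .$$
So $\psi(e)\le 4\psi(e_0)\exp(2\sup_LV)$. Since $\psi$ is semifinite on the centre of $M$, the same bound holds for $\psi(1_L)$.
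\end{proof}

\begin{proof}[Proof of theorem~\ref{main}, from 1 to 2]
The restriction of $\psi$ to $A^+$ is a faithful lower semicontinuous trace. By proposition~\ref{finite} it is finite on $za$ whenever $a\in A^+$ and $z\in C_c(Y)^+$. So it is densely defined.

We still need invariance under functionals that are not normal on $M$. Let $a\in A^+$ and $z,z'\in C_c(Y)^+$, and put $X=\phi(za)(1\ot z')\in A\ot A$. By lemma~\ref{supports} there is $z''\in C_c(Y)^+$ with $(z''\ot 1)X=X$. The functional $\psi(z''\,\cdot\,)$ is bounded, and by proposition~\ref{invariant} the corresponding slice of $X$ equals $\psi(za)z'$. This is an equality in $A$, so we may apply any $\om\in A^*_+$ to it. We get
$$\psi\bigl((\io\ot\om)(\phi(za)(1\ot z'))\bigr)=\psi(za)\om(z').$$
Let $z$ and $z'$ increase to $1$. By lower semicontinuity, $\psi((\io\ot\om)\phi(a))=\psi(a)\om(1)$.

The mirror image of the argument gives a faithful left invariant trace. The conditions on the slices of $\phi(A)$ follow from lemma~\ref{dense}.
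\end{proof}

\section{Special cases and examples}

\subsection{Locally compact groups}

Let $G$ be a second countable locally compact group and $A=C_0(G)$. A convex combination of the point masses at a dense sequence is a faithful tracial state. The maps $T_1=T_1'$ and $T_2=T_2'$ extend to automorphisms of $C_0(G\times G)$, which gives symmetric cancellation. If $a\ge 0$ is non-zero and $p$ lies in the support of a probability measure $\om$, then $(\om\ot\io)\phi(a)$ is non-zero at every $q$ with $a(pq)>0$. The other side is similar, so translations are faithful.

None of this uses a Haar measure, and theorem~\ref{main} produces one. The proof simplifies here, since lemma~\ref{partial} is trivial and all operators commute.

\subsection{Hopf C$^*$-algebras with corepresentations}

Corepresentations are used in section~5.2 of \cite{VV} to find elements in the domain of the antipode. They also give symmetric cancellation. Let $u\in M(A\ot B_0(H))$ be a unitary corepresentation, so that $(\phi\ot\io)(u)=u_{13}u_{23}$. Let $(u_{ij})$ be its matrix in an orthonormal basis. We call $u$ \emph{biunitary} if all $u_{ij}$ belong to $A$ and the transposed matrix $u^t$ is also a unitary over $A^{**}$.

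\begin{prop}\label{coreps}
If $\phi$ is proper and the matrix elements of the biunitary corepresentations span a dense subspace of $A$, then $\phi$ has symmetric cancellation.
\end{prop}
\begin{proof}
We have $(\phi\ot\io)(u^t)=u^t_{23}u^t_{13}$. Consider the finite partial sums of $\sum_ku_{ki}^*\ot u_{kj}$. Their images under $T_2$ converge weakly to the entry $(i,j)$ of $u_{13}^*(\phi\ot\io)(u)=u_{23}$. Their images under $T_2'$ converge weakly to the entry $(j,i)$ of $(\phi\ot\io)(u^t)(u^t_{13})^*=u^t_{23}$. Both entries are $1\ot u_{ij}$. For $T_1$ and $T_1'$ we use $\sum_ku_{ik}\ot u_{jk}^*$ in the same way, and both limits are $u_{ij}\ot 1$.
\end{proof}

The condition on translations does not follow from the other ones. The full C$^*$-algebra of the free group on two generators satisfies all the other hypotheses, as it is residually finite-dimensional. But its Haar state is not faithful.

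\subsection{Locally compact quantum groups}

\begin{proof}[Proof of theorem~\ref{main}, from 2 to 1]
We use the following facts from \cite{KV}. The matrix elements $u_{ij}$ of the left regular corepresentation span a dense subspace of $A$, and $S(u_{ij})=u_{ji}^*$. The scaling group $(\tau_t)$ and the modular group $(\sigma_t)$ of $\vphi$ are related by $\phi\sigma_t=(\tau_t\ot\sigma_t)\phi$.

If $\vphi$ is a trace, then $\tau_t=\io$ and $S$ is a $^*$-anti-automorphism. Applying $S$ to the relations that express the unitarity of $u$, we see that $u^t$ is unitary. So proposition~\ref{coreps} gives symmetric cancellation.

Suppose that $a\in A^+$ and $(\om\ot\io)\phi(a)=0$ for a state $\om$. The same then holds for $b=(a-\eps)_+$, and $\vphi(b)<\infty$ because $\vphi$ is a densely defined trace. Left invariance gives $\vphi(b)=0$. So $b=0$ for all $\eps>0$, and $a=0$. The other side is treated with $\psi$.
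\end{proof}

We can now describe the class that we have reached.

\begin{prop}
Let $(A,\phi)$ be a reduced locally compact quantum group with tracial Haar weights. Then $A$ has a non-zero centre and a faithful tracial state if and only if the associated von Neumann algebra has a faithful normal tracial state.
\end{prop}
\begin{proof}
In one direction this follows from section~4 and the uniqueness of the Haar weights, because $\psi=\tau(f\,\cdot\,)$ generates the von Neumann algebra $M_\tau$.

Conversely, suppose that there is a faithful normal tracial state. Its restriction to $A$ is faithful. The trace $\vphi$ is semifinite on the centre, so there is a central projection $e$ with $0<\vphi(e)<\infty$. The element $x=(\io\ot\vphi)(\phi(e)(1\ot e))$ is a coefficient of the left regular corepresentation, and so it belongs to $A$. It is central by lemma~\ref{partial}, and it is non-zero because $\psi(x)=\psi(e)\vphi(e)>0$.
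\end{proof}

Among the second countable quantum groups, this class contains the groups, the compact and the discrete Kac algebras, and the algebras $C_r^*(G)$ where $G$ has a basis of conjugation invariant neighbourhoods of the identity \cite[13.10.5]{Dix}. It also contains the Kac algebras $C_0(G)\rtimes_r\Gamma$, where $\Gamma$ is a countable subgroup of a compact group of automorphisms of $G$. With $G=SL(2,\C)$ and $\Gamma$ a non-abelian free subgroup of $SU(2)$, acting by conjugation, we get an example that is neither commutative, cocommutative, unital nor nuclear.

\subsection{Algebras with finite-dimensional irreducible representations}

For these algebras the two conditions on $A$ are automatic.

\begin{cor}
Let $A\neq 0$ be a separable C$^*$-algebra whose irreducible representations are all finite-dimensional. Let $\phi$ be a proper comultiplication on $A$ with symmetric cancellation and faithful translations. Then $(A,\phi)$ is a reduced locally compact quantum group with tracial Haar weights.
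\end{cor}
\begin{proof}
Countably many irreducible representations separate the points of $A$, and a convex combination of their normalized traces is a faithful tracial state.

The spectrum of $A$ is a Baire space, and the representations of dimension at most $n$ form a closed subset \cite[3.4.13 and 3.6.3]{Dix}. Take the least $n$ for which this subset has interior points. Then some non-empty open set consists of representations of dimension exactly $n$, and it corresponds to an $n$-homogeneous ideal. The centre of this ideal is non-zero and is contained in the centre of $A$. Now apply theorem~\ref{main}.
\end{proof}

Finally, the proof of proposition~\ref{walk} shows where the two conditions on $A$ are needed. The centre allows us to test the position of the walk, and the trace ensures that this test does not disturb the earlier steps. The proof always ends with a finite von Neumann algebra. So another idea will be needed to reach examples such as the quantum $E(2)$ group or $C_r^*(SL(2,\R))$.

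\end{document}
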